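\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Smoothness for a model of active particles]{A short Fourier proof of smoothness for a non-local advection-diffusion model of active particles}
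\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alasio, Guerand and Schulz proved that weak solutions of a non-local advection-diffusion equation for active Brownian particles are smooth for positive times, by running De Giorgi's iteration on each time derivative of the solution. We give an elementary proof which follows a single quantity, the $L^2$ norm of the tail of the Fourier series. The diffusion improves the decay of this tail by one power of the frequency, while the non-linearity costs only half a power. The argument uses Parseval's identity, the Cauchy--Schwarz inequality and a scalar differential inequality. It applies to every square-integrable distributional solution with bounded spatial density, and so treats weak, very weak and stationary solutions at once. We also give short proofs of the accompanying results on uniqueness, boundedness and convergence to equilibrium.
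\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the smoothing effect of the equation
\begin{equation}\label{eq:main}
\partial_t f+\Pe\,\dv\big((1-\rho)f\,\e(\theta)\big)=D_e\Delta f+\partial_\theta^2 f,
\qquad \rho(t,x)=\int_0^{2\pi}f(t,x,\theta)\d\theta .
\end{equation}
The unknown $f$ is a density of self-propelled particles with position $x\in\TT^2$ and orientation $\theta\in\TT$, where $\TT=\RR/2\pi\ZZ$. Their direction of motion is $\e(\theta)=(\cos\theta,\sin\theta)$, and they are slowed down by the spatial density $\rho$. The constants $\Pe\in\RR$ and $D_e>0$ are arbitrary, and $\nabla,\dv,\Delta$ act on $x$ alone.

\subsection*{Context}
Bruna, Burger, Esposito and Schulz gave a formal derivation of \eqref{eq:main} in \cite{BBESmodel}. In \cite{BBES} they proved existence and uniqueness of weak solutions, and existence of very weak solutions for data which may be singular in the angle. They also used Duhamel's principle to show that bounded data produce continuous solutions.

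Smoothness for positive times is the main theorem of Alasio, Guerand and Schulz \cite[Theorem 1]{AGS}. Their proof bounds $f$ by De Giorgi's method, derives $H^2$ estimates, differentiates the equation in time, improves the integrability of $\partial_t\rho$ by interpolation, and applies De Giorgi's method to $\partial_t f$. The cycle is repeated for each $\partial_t^nf$, and spatial regularity is recovered with the Calder\'on--Zygmund inequality. Very weak solutions then need a duality argument, and stationary solutions a separate elliptic bootstrap. This strategy was later extended to a degenerate cross-diffusion variant of \eqref{eq:main} in \cite{AS,Schulz}, with the help of Schauder-type estimates. We know of no other proof of smoothness for \eqref{eq:main} in the literature.

\subsection*{Motivation and originality}
The diffusion in \eqref{eq:main} has constant coefficients, the non-linearity is quadratic, and the bound on $\rho$ is part of the notion of solution. We show that these facts give smoothness directly, through a single induction on the rate of decay of the Fourier tail. No parabolic regularity theorem, embedding theorem or approximation scheme is invoked. Since we work with one Fourier coefficient at a time, there are no formal estimates to be justified afterwards.

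The ingredients are classical, and our contribution is the way they are combined for \eqref{eq:main}. Proving regularity by elementary estimates on Fourier coefficients is the approach of Mattingly and Sinai \cite{MS} to the Navier--Stokes equations. Our splitting of the product is a crude form of Bony's decomposition \cite{Bony}, our bound on the low modes is Bernstein's inequality, and the tail decay we use describes the Besov spaces $B^s_{2,\infty}$ for $s>0$; see \cite[Ch.~2]{BCD}, and \cite{DL} for a survey of such splittings in dissipative equations. In the complementary \S\ref{sec:unique} we use the heat kernel, as do \cite[\S 4]{BBES} and \cite{AS}, together with mixed position-angle norms, as do Bertucci, Rakotomalala and Toma\v{s}evi\'c \cite{BRT} for a model of ant trails. None of the results of these works is needed in our proofs. The method depends on the diffusion being linear, and we make no claim about the degenerate model of \cite{AS,Schulz}.

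\subsection*{Plan of the paper}
The definitions and statements occupy the rest of this section. In \S\ref{sec:prelim} we prove two inequalities, and in \S\ref{sec:smooth} we deduce the main theorem from them; these two sections contain its entire proof. The other main results of \cite{AGS} are recovered in \S\ref{sec:unique} and \S\ref{sec:stationary}.

\subsection*{Notations and functional setting}
We write $\bxi=(x,\theta)\in\Upsilon:=\TT^3$ and $\Upsilon_T:=(0,T)\times\Upsilon$, and identify functions on $\Upsilon$ with periodic functions on $\RR^3$. The mean of $u$ over $\Upsilon$ is $\langle u\rangle$. For $k\in\ZZ^3$ we set
\[
\hat u(k):=\langle u\,e^{-ik\cdot\bxi}\rangle,\qquad
\nm{u}^2:=\langle|u|^2\rangle=\sum_{k\in\ZZ^3}|\hat u(k)|^2 ,
\]
and $\nm{\cdot}_\infty$ is the essential supremum norm. For real $N\geq0$, the \emph{low modes} and the \emph{tail} of $u$ are
\[
u_{<N}:=\sum_{|k|<N}\hat u(k)e^{ik\cdot\bxi},\qquad u_{\geq N}:=u-u_{<N}.
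\]
Given $u$, we put $\rho_u:=\int_0^{2\pi}u\d\theta$ and regard it as a function on $\Upsilon$. Its Fourier coefficients are $2\pi\hat u(k)$ if $k_3=0$ and zero otherwise, whence
\begin{equation}\label{eq:rho tail}
\nm{(\rho_u)_{\geq N}}\leq2\pi\nm{u_{\geq N}}\qquad\text{for all }N\geq0 .
\end{equation}
Finally, we set
\[
L:=D_e\Delta+\partial_\theta^2,\qquad \nu:=\min\{D_e,1\},\qquad
\lambda_k:=D_e(k_1^2+k_2^2)+k_3^2\geq\nu|k|^2 .
\]

\subsection{Definitions and problem set-up}
In terms of the flux
\[
F[f]:=\Pe\,(1-\rho_f)f\,\e(\theta),
\]
equation \eqref{eq:main} reads $\partial_tf+\dv F[f]=Lf$.

\begin{definition}[Notions of Solution]\label{def:solution}
Let $0<T<\infty$.
\begin{enumerate}
\item An \emph{$L^2$-solution} is a real function $f\in L^2(\Upsilon_T)$, with $\rho=\rho_f\in L^\infty(\Upsilon_T)$, which satisfies \eqref{eq:main} in the sense of distributions on $\Upsilon_T$. Note that $F[f]\in L^2(\Upsilon_T)$.
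\item An $L^2$-solution is \emph{admissible} if $0\leq\rho\leq1$ a.e.~and, as $t\to0^+$, $f(t)$ converges in the sense of distributions to a non-negative $f_0\in H^{-1}(\Upsilon)$, called its initial datum.
\end{enumerate}
\end{definition}

The solutions studied in \cite[Definition 1.1]{AGS} are of two kinds. A \emph{weak solution} lies in $C([0,T];L^2(\Upsilon))\cap L^2(0,T;H^1(\Upsilon))$ and has a non-negative datum in $L^2(\Upsilon)$. A \emph{very weak solution} lies in a subspace of $L^2(\Upsilon_T)$ and has a non-negative datum in $L^2(\TT^2;H^{-1}(\TT))\subset H^{-1}(\Upsilon)$. Both are required by definition to satisfy $0\leq\rho\leq1$, to attain their datum, and to solve \eqref{eq:main} against a class of test functions containing $C_c^\infty(\Upsilon_T)$. Thus \emph{all weak and very weak solutions are admissible $L^2$-solutions}.

\subsection{Main theorems}
The following result contains \cite[Theorems 1 and 3]{AGS}. It requires no initial datum, no sign condition and no bound on $\nabla f$.

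\begin{thm}[Smoothness for Positive Times]\label{thm:smooth}
Every $L^2$-solution of \eqref{eq:main} agrees almost everywhere with a function in $C^\infty((0,T]\times\Upsilon)$. In particular, every weak or very weak solution belongs to $C^\infty((t,T)\times\RR^3)$ for every $t\in(0,T)$.
\end{thm}

The next statement contains \cite[Theorems 2 and 4]{AGS}. For very weak solutions it gives uniqueness from the initial time, whereas \cite{AGS} obtains it from almost every positive time.

\begin{thm}[Uniqueness and Boundedness]\label{thm:unique}
Let $f$ be an admissible solution with initial datum $f_0$.
\begin{enumerate}
\item It is the only admissible solution with this datum. For every $\tau\in(0,T)$, its restriction to $[\tau,T]$ is the unique weak solution with datum $f(\tau)$.
\item If $f_0\in L^\infty(\Upsilon)$, then $\nm{f}_{L^\infty(\Upsilon_T)}\leq C(1+\nm{f_0}_\infty)$, where $C$ depends only on $\Pe$ and $D_e$, and not on $T$.
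\end{enumerate}
\end{thm}

The last statement contains \cite[Theorems 5 and 6]{AGS}; see Remark \ref{rem:rate} for the comparison of the rates.

\begin{thm}[Stationary States]\label{thm:stationary}\quad
\begin{enumerate}
\item If $f_\infty\in L^2(\Upsilon)$ has bounded spatial density and satisfies $\dv F[f_\infty]=Lf_\infty$ in the sense of distributions, then $f_\infty\in C^\infty(\Upsilon)$.
\item If $f$ is an admissible solution with $f_0\in L^2(\Upsilon)$, and $m:=\langle f_0\rangle$, then for all $t\in[0,T]$
\[
\nm{f(t)-m}\leq e^{-\kappa_*t}\nm{f_0-m},\qquad
\kappa_*:=\frac12\Big(\nu-\frac{\Pe^2(1+2\pi m)^2}{\nu}\Big).
\]
\end{enumerate}
\end{thm}

\begin{rem}[Mechanism of the Proof]
If the tail of the flux is $O(N^{-s})$, then the diffusion makes the tail of $f$ of size $O(N^{-s-1})$. As $\rho$ is bounded, this applies with $s=0$, and it follows that $\nm{f_{<N}}_\infty=O(N^{1/2})$. A product of low modes has no high modes, so the tail of the flux is at most $O(N^{1/2})$ times the tail of $f$. Each pass through the equation therefore gains a factor $N^{-1/2}$.
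\end{rem}

\section{Preliminary Notions}\label{sec:prelim}

We need one inequality for the diffusion and one for the non-linearity.

\begin{lemma}[Tail Estimate]\label{lem:tail}
Let $u\in L^2(\Upsilon_T)$ and $F\in L^2(\Upsilon_T;\RR^2)$ satisfy $\partial_tu+\dv F=Lu$ in the sense of distributions. Then each $\hat u(\cdot,k)$ has an absolutely continuous representative on $[0,T]$. With $u(t)$ defined by these coefficients, we have, for $N\geq0$ and $0\leq\tau\leq t\leq T$,
\begin{equation}\label{eq:tail}
\nm{u_{\geq N}(t)}^2\leq e^{-\nu N^2(t-\tau)}\nm{u(\tau)}^2
+\frac1\nu\int_\tau^te^{-\nu N^2(t-r)}\nm{F_{\geq N}(r)}^2\d r .
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\chi(t)e^{-ik\cdot\bxi}$, where $\chi\in C_c^\infty(0,T)$, gives
\begin{equation}\label{eq:ode}
\partial_t\hat u(t,k)+\lambda_k\hat u(t,k)=-i(k_1,k_2)\cdot\hat F(t,k),
\end{equation}
so that $\hat u(\cdot,k)\in H^1(0,T)$. For $|k|\geq N$ and a.e.~$t$, it follows that
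\[
\partial_t|\hat u|^2\leq-2\nu|k|^2|\hat u|^2+2|k||\hat u||\hat F|
\leq-\nu N^2|\hat u|^2+\nu^{-1}|\hat F|^2 .
\]
Multiply by $e^{\nu N^2t}$, integrate from $\tau$ to $t$, and sum over $|k|\geq N$.
\end{proof}

We always use these representatives from now on.

\begin{lemma}[Product Estimate]\label{lem:product}
Let $u\in L^2(\Upsilon)$ be such that $\rho=\rho_u$ is bounded. Then, for $N\geq1$,
\begin{equation}\label{eq:product}
\nm{F[u]_{\geq3N}}\leq|\Pe|\big(\nm{1-\rho}_\infty+2\pi\nm{u_{<N}}_\infty\big)\nm{u_{\geq N}} .
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
(1-\rho)u=(1-\rho)\,u_{\geq N}-\rho_{\geq N}\,u_{<N}+(1-\rho_{<N})\,u_{<N}.
\]
The frequencies of $\e$ are $(0,0,\pm1)$. Hence the last term, multiplied by $\e$, has only frequencies $|k|<2N+1\leq3N$, and does not contribute to $F[u]_{\geq3N}$. Since $|\e|=1$, the other two terms contribute at most
\[
|\Pe|\big(\nm{1-\rho}_\infty\nm{u_{\geq N}}+\nm{u_{<N}}_\infty\nm{\rho_{\geq N}}\big),
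\]
and \eqref{eq:rho tail} concludes the proof.
\end{proof}

\section{Smoothness for Positive Times}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $f$ be an $L^2$-solution and $F=F[f]$. We say that a function $u$ on $\Upsilon_T$ has \emph{order $s\geq0$} if, for every $\tau\in(0,T)$, there is a constant $C$ such that
\[
\nm{u_{\geq N}(t)}\leq CN^{-s}\qquad\text{for a.e.~}t\in(\tau,T)\text{ and all }N\geq1 .
\]
In this proof, constants may depend on $f$, $\Pe$, $D_e$, $\tau$ and $s$, but never on $N$ or $t$.

\smallskip
\noindent 1. \textit{The flux has order $0$}: Since $f\in L^2(\Upsilon_T)$, there are arbitrarily small $\tau>0$ with $\nm{f(\tau)}<\infty$. As $F\in L^2(\Upsilon_T)$, estimate \eqref{eq:tail} with $N=0$ shows that $\nm{f(t)}$ is bounded on $[\tau,T]$ for these, and hence for all, $\tau\in(0,T)$. Because $\rho$ is bounded, $\nm{F(t)}$ is essentially bounded on the same intervals. In particular, $F$ has order $0$.

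\smallskip
\noindent 2. \textit{If $F$ has order $s$, then $f$ has order $s+1$}: For $t\in[2\tau,T]$, estimate \eqref{eq:tail} gives
\[
\nm{f_{\geq N}(t)}^2\leq Ce^{-\nu N^2\tau}+CN^{-2s}\int_\tau^te^{-\nu N^2(t-r)}\d r\leq CN^{-2s-2},
\]
and $\tau>0$ is arbitrary. By Step 1, it follows that $f$ has order $1$.

\smallskip
\noindent 3. \textit{If $f$ has order $s\geq1$, then $F$ has order $s-\frac12$}: The shell $2^j\leq|k|<2^{j+1}$ contains at most $C2^{3j}$ lattice points. We apply the Cauchy--Schwarz inequality on each shell and use that $f$ has order $1$. For a.e.~$t\in(\tau,T)$ and all $N\geq1$, this yields
\[
\nm{f_{<N}(t)}_\infty\leq\sum_{|k|<N}|\hat f(t,k)|
\leq\nm{f(t)}+C\sum_{1\leq2^j<N}2^{3j/2}\nm{f_{\geq2^j}(t)}\leq CN^{1/2}.
\]
Lemma \ref{lem:product} now gives $\nm{F_{\geq3N}(t)}\leq CN^{1/2-s}$ for all $N\geq1$. The remaining cut-offs, those in $[1,3)$, are covered by Step 1.

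\smallskip
\noindent 4. \textit{Conclusion}: By Steps 2 and 3, $f$ has order $1,\frac32,2,\dots$, and hence every order. Therefore, for all $s\geq0$, $\tau\in(0,T)$ and $k\neq0$,
\[
|\hat f(t,k)|\leq\nm{f_{\geq|k|}(t)}\leq C|k|^{-s}\qquad\text{for a.e.~}t\in(\tau,T).
\]
By continuity of the coefficients, the bound $|\hat f(t,k)|\leq C|k|^{-s}$ holds for all $t\in[\tau,T]$. The Fourier series of $f$ and all its $\bxi$-derivatives thus converge uniformly on $[\tau,T]\times\Upsilon$. This proves the case $n=0$ of the assertion
\[
f\in C^n\big([\tau,T];C^\ell(\Upsilon)\big)\qquad\text{for all }\ell\geq0 .
\]
If $f$ has this property for some $n$, then so do $\rho$, $F$ and $\partial_tf=Lf-\dv F$, whence $f$ has it for $n+1$. Thus $f\in C^\infty([\tau,T]\times\Upsilon)$ for every $\tau\in(0,T)$.
\end{proof}

\section{Uniqueness and Boundedness}\label{sec:unique}

In this section $f$ is an admissible solution, smooth for $t>0$ by Theorem \ref{thm:smooth}, and $F=F[f]$. The heat kernel of $\TT$ is
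\[
p_t(y)=\frac1{\sqrt{4\pi t}}\sum_{n\in\ZZ}e^{-(y+2\pi n)^2/4t}=\frac1{2\pi}\sum_{n\in\ZZ}e^{-n^2t+iny},
\]
and that of $L$ is $G_t(\bxi)=p_{D_et}(x_1)\,p_{D_et}(x_2)\,p_t(\theta)$. Convolution with $G_t$, taken with respect to Lebesgue measure, multiplies the $k$-th Fourier coefficient by $e^{-\lambda_kt}$.

\begin{lemma}[Non-negativity]\label{lem:positive}
We have $f\geq0$ on $(0,T]\times\Upsilon$.
\end{lemma}

\begin{proof}
The function $G_t*f_0$ is non-negative. It lies in $L^2(\Upsilon_T)$, because $f_0\in H^{-1}(\Upsilon)$ and $\int_0^Te^{-2\lambda_kt}\d t\leq C(1+|k|^2)^{-1}$. The difference $v=f-G_t*f_0$ solves $\partial_tv+\dv F=Lv$ with $v(0)=0$. With $f_-=\max\{-f,0\}\leq|v|$, Lemma \ref{lem:tail} therefore gives
\[
\nm{f_-(t)}^2\leq\nm{v(t)}^2\leq\frac1\nu\int_0^t\nm{F(r)}^2\d r\longrightarrow0\qquad\text{as }t\to0^+ .
\]
For $t>0$, multiplying \eqref{eq:main} by $-f_-$ and using $|1-\rho|\leq1$, we obtain
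\[
\frac12\frac{\der}{\der t}\nm{f_-}^2\leq-\nu\nm{\nabla f_-}^2+|\Pe|\nm{f_-}\nm{\nabla f_-}\leq\frac{\Pe^2}{4\nu}\nm{f_-}^2 .
\]
Gr\"onwall's Lemma shows that $f_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $[u]_q:=\esssup_{x}\nm{u(x,\cdot)}_{L^q(\TT)}$. By Lemma \ref{lem:positive} and $0\leq\rho\leq1$,
\begin{equation}\label{eq:mixed}
[f(t)]_1\leq1,\qquad[F(t)]_q\leq|\Pe|\,[f(t)]_q\qquad\text{for }t>0 .
\end{equation}

\smallskip
\noindent 1. \textit{Duhamel's formula}: The two series for $p_t$ give $\nm{p_t}_{L^1}=1$ and
\[
\nm{p_t}_{L^2}\leq C(1+t^{-1/4}),\qquad\nm{p_t'}_{L^1}\leq Ct^{-1/2}e^{-t/2};
\]
for the last bound, use the first series when $t\leq1$ and the second when $t>1$. Let $H$ be a vector field. Minkowski's inequality in $x$ and Young's convolution inequality in $\theta$ yield
\begin{equation}\label{eq:kernel}
[\dv(G_t*H)]_b\leq K(t)[H]_a\qquad\text{for }(a,b)=(1,1),\ (1,2),\ (2,\infty),
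\end{equation}
where $K(t)=C(D_e)\,t^{-1/2}(1+t^{-1/4})e^{-D_et/2}$. Note that $K_*:=\int_0^\infty K\d t$ is finite. Moreover,
\begin{equation}\label{eq:duhamel}
f(t)=G_t*f_0-\int_0^t\dv\big(G_{t-r}*F(r)\big)\d r .
\end{equation}
Indeed, the integral converges in $L^1(\Upsilon)$ by \eqref{eq:mixed} and \eqref{eq:kernel}, and the two sides have the same Fourier coefficients by \eqref{eq:ode}.

\smallskip
\noindent 2. \textit{Uniqueness}: Let $g$ be another admissible solution with datum $f_0$, and set $w=f-g$. Then $[w]_1\leq2$ and $|\rho_w|\leq[w]_1$, and
\[
F[f]-F[g]=\Pe\big((1-\rho_g)w-\rho_wf\big)\e .
\]
Hence \eqref{eq:mixed}--\eqref{eq:duhamel} imply
\[
[w(t)]_1\leq2|\Pe|\int_0^tK(t-r)[w(r)]_1\d r .
\]
Choose $\delta>0$ with $2|\Pe|\int_0^\delta K\d t\leq\frac12$. The supremum of $[w]_1$ over $(0,\delta]$ is finite and at most half of itself, so it vanishes. Repeating this on consecutive intervals of length $\delta$ gives $w=0$.

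For $\tau\in(0,T)$, the function $f$ is smooth on $[\tau,T]\times\Upsilon$, with $f(\tau)\geq0$ and $0\leq\rho\leq1$. It is therefore a weak solution there with datum $f(\tau)$, and it is the only one by what we have just shown.

\smallskip
\noindent 3. \textit{Boundedness}: We apply \eqref{eq:kernel} in \eqref{eq:duhamel}, first with $(a,b)=(1,2)$ and then with $(a,b)=(2,\infty)$. By \eqref{eq:mixed}, for all $t\in(0,T]$,
\[
[f(t)]_2\leq\sqrt{2\pi}\,\nm{f_0}_\infty+|\Pe|K_*=:M,\qquad
\nm{f(t)}_\infty\leq\nm{f_0}_\infty+|\Pe|K_*M . \qedhere
\]
\end{proof}

\section{Stationary States}\label{sec:stationary}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
For (1), apply Theorem \ref{thm:smooth} to the $L^2$-solution $f(t,\bxi)=f_\infty(\bxi)$.

For (2), let $w=f-m$. By \eqref{eq:ode} with $k=0$, $w(t)$ has mean zero, so $w=w_{\geq1}$. Since $\rho=2\pi m+\rho_w$, we have
\[
(1-\rho)f=(1-\rho)w-m\rho_w+m(1-2\pi m).
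\]
The last term is constant, and $\dv\e(\theta)=0$. Hence $\partial_tw+\dv H=Lw$, where
\[
H=\Pe\big((1-\rho)w-m\rho_w\big)\e,\qquad\nm{H}\leq|\Pe|(1+2\pi m)\nm{w},
\]
by \eqref{eq:rho tail} and $m\geq0$. Lemma \ref{lem:tail} with $N=1$ and $\tau=0$ gives
\[
e^{\nu t}\nm{w(t)}^2\leq\nm{w(0)}^2+\frac{\Pe^2(1+2\pi m)^2}{\nu}\int_0^te^{\nu r}\nm{w(r)}^2\d r ,
\]
and the claim follows from Gr\"onwall's Lemma.
\end{proof}

\begin{rem}[Rate of Convergence]\label{rem:rate}
The rate in \cite[Theorem 6]{AGS} is
\[
\kappa=\frac12\Big(\frac{\nu}{2C_P^2}-\frac{(2\pi)^2\Pe^2(1+m)^2}{\nu}\Big),
\]
where $C_P$ is the Poincar\'e constant of $\Upsilon$, and the smallness assumption made there is $\kappa>0$. The function $\cos\theta$ shows that $C_P\geq1$, and $1+2\pi m\leq2\pi(1+m)$. Hence $\kappa_*\geq\kappa$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Alasio, J.~Guerand, and S.~Schulz,
\emph{Regularity and trend to equilibrium for a non-local advection-diffusion model of active particles},
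Kinet. Relat. Models \textbf{18} (2025), 426--462. Statements are numbered as in arXiv:2403.09282.

\bibitem{AS}
L.~Alasio and S.~Schulz,
\emph{Regularity and uniqueness for a model of active particles with angle-averaged diffusions},
arXiv:2501.11488 (2025).

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin, and R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss. \textbf{343}, Springer, 2011.

\bibitem{BRT}
C.~Bertucci, M.~Rakotomalala, and M.~Toma\v{s}evi\'c,
\emph{Curvature in chemotaxis: A model for ant trail pattern formation},
arXiv:2408.13363 (2024).

\bibitem{Bony}
J.-M.~Bony,
\emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{BBESmodel}
M.~Bruna, M.~Burger, A.~Esposito, and S.~Schulz,
\emph{Phase separation in systems of interacting active Brownian particles},
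SIAM J. Appl. Math. \textbf{82} (2022).

\bibitem{BBES}
M.~Bruna, M.~Burger, A.~Esposito, and S.~Schulz,
\emph{Well-posedness of an integro-differential model for active Brownian particles},
SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2111.13245.

\bibitem{DL}
M.~Dai and H.~Liu,
\emph{Application of harmonic analysis techniques to regularity problems of dissipative equations},
arXiv:1809.06454 (2018).

\bibitem{MS}
J.~C.~Mattingly and Ya.~G.~Sinai,
\emph{An elementary proof of the existence and uniqueness theorem for the Navier--Stokes equations},
Commun. Contemp. Math. \textbf{1} (1999), 497--516.

\bibitem{Schulz}
S.~Schulz,
\emph{Instantaneous regularisation via Harnack-type methods for a degenerate non-local equation},
arXiv:2610.08434 (2026).

\end{thebibliography}

\end{document}
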